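\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\CO{\mathcal O}
\def\rI{\mathrm I}
\def\II{\mathrm{II}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{On real isotrivial elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over the complex numbers, an isotrivial elliptic surface of positive Euler
characteristic without multiple fibers can be deformed to a non-isotrivial
one. We show that this fails over the reals, answering a question left open
by Degtyarev, Itenberg, and Kharlamov. Our counterexamples exist over a base
of any genus $g\ge2$, and we count their deformation classes. For Jacobian
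surfaces with irreducible fibers, the deformation does exist.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, an \emph{elliptic surface} is a compact relatively minimal
elliptic fibration $\pi\colon X\to B$ without multiple fibers and with
$n:=\chi(\CO_X)>0$. It is \emph{isotrivial} if its $j$-invariant is constant.
According to Kas~\cite{Kas} and Seiler~\cite{Seiler}, see also~\cite{FM}, the
complex deformation class of~$X$ depends only on~$n$ and the genus~$g$
of~$B$. In particular, each class contains non-isotrivial surfaces.

The deformation theory of real elliptic surfaces was developed by Degtyarev,
Itenberg, and Kharlamov~\cite{DIK}, who extended Orevkov's real
\emph{dessins d'enfants}~\cite{Orevkov} to a base of any genus; see
also~\cite{DIZ}. The topology of the real parts is studied in~\cite{AM,BM}.
A dessin is the pull-back of the real line under the $j$-invariant, so the
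method needs a non-isotrivial surface. In~\cite[\S1.2]{DIK} it is pointed out
that isotrivial surfaces may form separate irreducible components of the
moduli space, and it is left open whether the deformation of a real
isotrivial surface to a non-isotrivial one can be chosen real. Thus, the
question is whether dessins reach every real deformation class. I am not
aware of any later work on it. We show that the answer is negative.

\subsection{Principal results}\label{s.results}
Let $L$ be the fundamental line bundle of a real elliptic surface, and let
$g_2\in H^0(L^4)$, $g_3\in H^0(L^6)$ be its Weierstra{\ss} coefficients, see
\S\ref{s.data}. We call the surface \emph{special} if $B$ is an $M$-curve
(that is, $B_\R$ consists of $g+1$ ovals) and
\[
n=1,\qquad g_2=0,\qquad \dv g_3=5p+q,\quad p\ne q.
\]
Such a surface has two singular fibers, of types~$\II^*$ and~$\II$. The
points~$p$ and~$q$ are real and lie on the same oval~$O_0$. They divide it
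into arcs $A_+$ and~$A_-$, on which $g_3>0$ and $g_3<0$, respectively. Denote
the other ovals by $O_1,\ldots,O_g$.

Let $B^+$ be the closure of one of the two halves of $B\smallsetminus B_\R$;
it is a disk with $g$ holes. The cube roots of~$g_3$ are single-valued
sections of~$L^2$ over~$B^+$, because along each~$O_i$, $i\ge1$, one of them
is real. We call these three roots the \emph{sheets}. Exactly one sheet is
real over each of $A_\pm$, $O_1,\ldots,O_g$. Since $q$ is a simple zero, the
sheets real over~$A_+$ and over~$A_-$ are distinct. We \emph{label}~$O_i$
with $+$ or~$-$ if its real sheet is that of $A_+$ or~$A_-$, respectively,
and with~$0$ otherwise. The labels do not depend on the choice of the half.
A special surface is \emph{locked} if both labels $+$ and~$-$ occur.

\begin{theorem}\label{th.main}
Any real surface deformation equivalent to a locked one is locked; in
particular, it is isotrivial. Locked surfaces, projective and with a real
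section, exist for each genus $g\ge2$.
\end{theorem}

Hence, there are real deformation classes in which every surface has a fiber
of type~$\II^*$. For special surfaces with a real section, the labels are the
only obstruction.

\begin{theorem}\label{th.special}
A special Jacobian surface is deformation equivalent to a non-isotrivial one
if and only if it is not locked. The locked Jacobian surfaces over curves of
genus~$g$ represent exactly
\begin{equation}
\binom{g+11}{11}-2\binom{g+7}{7}+\binom{g+3}{3}
\label{eq.count}
\end{equation}
real deformation classes.
\end{theorem}

For $g=2$, there are sixteen classes. The next statement shows that a
Jacobian counterexample must have a reducible fiber.

\begin{proposition}\label{prop.irreducible}
For any $g\ge0$ and $n\ge1$, a real isotrivial Jacobian surface with all
fibers irreducible is deformation equivalent to a non-isotrivial one.
\end{proposition}

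The first assertion of Theorem~\ref{th.main} is proved in
\S\ref{proof.main}, and the second one in \S\ref{s.colors}.
Theorem~\ref{th.special} and Proposition~\ref{prop.irreducible} are proved in
\S\ref{proof.special} and \S\ref{proof.irreducible}. I do not know whether
the locked surfaces are the only counterexamples; in particular, I have none
with $n\ge2$.

\subsection{Idea of the proof}
If a special surface has a non-isotrivial deformation, the leading term
of~$g_2$ is a nonzero real section~$s$ of~$L^4$. The real part of the
type~$\II^*$ fiber has Euler characteristic~$-8$, and Rolle's theorem shows
that the nearby surfaces can keep this value only if $s$ has at least a
triple zero at~$p$, see Lemma~\ref{lem.local}. This is a local version of the
count of real critical points of the $j$-invariant that underlies
\cite{Orevkov,DIK}. Since $\deg L^4=4$, all zeros of~$s$ then lie on~$O_0$.
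For a sheet~$\eta$, the function $\arg(s/\eta^2)$ is therefore harmonic
in~$B^+$, and the maximum principle excludes one of the labels~$\pm$, see
Lemma~\ref{lem.global}.

Following the sheets of a trigonal curve over one half of the base is an idea
used in~\cite{DIZ}. The slit constructions in \S\ref{S.constructions} are
close to the insertion of trivial handles in~\cite{DIK}.

\subsection{Contents of the paper}
In \S\ref{S.prelim}, we collect the necessary facts on Weierstra{\ss} models
and their deformations. The obstruction is established in
\S\ref{S.obstruction}. In \S\ref{S.constructions}, we construct the special
surfaces and the deformations whose existence is asserted above.

\subsection{Conventions}
A real structure is an anti-holomorphic involution. It is denoted by~$c$, and
its fixed point set is indicated by the subscript~$\R$. A real elliptic
surface is \emph{Jacobian} if it has a real section.

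As in~\cite{DIK}, an \emph{elementary deformation} is a holomorphic family of
elliptic fibrations $X_u\to B_u$, $|u|<1$, with $X_u$ and~$B_u$ nonsingular,
equipped with a real structure covering $u\mapsto\bar u$. It connects the
real surfaces~$X_u$, $u\in\R$. \emph{Deformation equivalence} is generated by
elementary deformations and real isomorphisms. Singular fibers may split or
merge, and sections need not survive. If $g\ge1$, the surface has Kodaira
dimension one, and any deformation of the surface is a deformation of the
fibration, see~\cite[\S I.7]{FM}.

We set $\omega:=e^{2\pi i/3}$. Zeros are counted with multiplicities unless
stated otherwise.

\section{Preliminaries}\label{S.prelim}

\subsection{Weierstra{\ss} data}\label{s.data}
For the facts in this subsection, see~\cite{Kodaira,FM,DIK}.
The line bundle $L:=\pi_*K_{X/B}$ has degree~$n$. The Eisenstein invariants
of the period lattices are sections $g_2\in H^0(L^4)$ and $g_3\in H^0(L^6)$.
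Locally over~$B$, the surface has a section and is the minimal resolution of
the Weierstra{\ss} model
\begin{equation}
z^2=4y^3-g_2y-g_3.
\label{eq.W}
\end{equation}
At each point, $\ord g_2\le3$ or $\ord g_3\le5$. The singular fibers lie over
the zeros of $\Delta:=g_2^3-27g_3^2$, and $j=g_2^3/\Delta$.

If $X$ is real, so are $L$, $g_2$, $g_3$, and a real local section gives a
real identification with the resolution of~\eqref{eq.W}. Conversely, real
data with $\Delta\ne0$ subject to the above condition on the orders define a
projective real Jacobian surface, and all real Jacobian surfaces arise in
this way. A real section of an even power of~$L$ has a well defined sign at
each real point where it does not vanish. Hence, unless it vanishes
identically, it has an even number of zeros on each oval.

In an elementary deformation, these data depend holomorphically on~$u$.
Indeed, the direct image of the relative canonical bundle is a line bundle
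by Grauert's theorem. The sections $g_2,g_3$ are holomorphic off the
discriminant and on each curve~$B_u$; by Cauchy's formula, they are
holomorphic everywhere.

In a local coordinate~$x$ and a local frame of~$L$, let
\[
\psi:=2g_2g_3'-3g_3g_2'.
\]
A direct computation gives
\begin{equation}
27g_3\psi=3\Delta g_2'-g_2\Delta',\qquad
g_2^2\psi=2\Delta g_3'-g_3\Delta'.
\label{eq.psi}
\end{equation}

\subsection{Real singular fibers}
Let $F$ be a singular fiber with $m$ components, and let
$\delta:=\ord\Delta$. If $g_2\ne0$ at this point, then $F$ is of
type~$\rI_m$ and $\delta=m$. Otherwise, $F$ is \emph{additive}; it is then
simply connected, and $\delta=m+1$.

\begin{lemma}\label{lem.fibers}
Assume that $F$ is real.
\begin{enumerate}
\item If $F$ is additive, then $\chi(F_\R)\ge2-\delta$. The equality holds
for the types $\II$ and~$\II^*$, which give $0$ and~$-8$, respectively.
\item If $F$ is additive and $\ord g_2\le2$, then
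$\chi(F_\R)\ge-\ord\psi$.
\item Let $F$ be of type~$\rI_m$, and assume that there is a real local
section. If $g_3<0$, then $\chi(F_\R)\ge-m$. If $g_3>0$, then
$\chi(F_\R)\ge0$, and $\chi(F_\R)=1$ for $m$ odd.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho\le m$ be the number of $c$-invariant components of~$F$. The trace
of~$c$ on $H_2(F)$ is~$-\rho$.

For an additive fiber, the Lefschetz formula gives
$\chi(F_\R)=1-\rho\ge2-\delta$. The dual graphs of $\II$ and~$\II^*$ have no
symmetries, so that $\rho=m$ for these types. This proves~(1).

Let $\alpha:=\ord g_2\le2$ and $\beta:=\ord g_3$. By~\eqref{eq.psi},
\[
\ord\psi\ge\delta-1+\alpha-\beta,\qquad
\ord\psi\ge\delta-1+\beta-2\alpha.
\]
We obtain $\ord\psi\ge\delta-2$ from the first inequality if
$\beta\le\alpha+1$, and from the second one otherwise. Now, (2) follows
from~(1).

In case~(3), the Weierstra{\ss} fiber is $z^2=4(y-e)^2(y+2e)$, where
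$g_3=-8e^3$. The branches at its node are real if $g_3<0$ and conjugate if
$g_3>0$. Accordingly, $c$ acts on $H_1(F)=\Z$ by $+1$ or~$-1$. In the former
case, $\chi(F_\R)=-\rho$. In the latter case, $\chi(F_\R)=2-\rho$ and $c$
acts on the cycle of components as a reflection; hence, $\rho\le2$ and
$\rho\equiv m\bmod2$.
\end{proof}

The real part of a nonsingular fiber is a union of circles. Therefore,
$\chi(X_\R)$ is the sum of $\chi(F_\R)$ over the real singular fibers. The
same holds for the part of~$X_\R$ lying over a segment of~$B_\R$.

\subsection{Two ways to construct deformations}\label{s.deform}
Consider a real Jacobian surface with $g_2=0$, and let $D:=\dv g_3$. Move the
real pair $(B,D)$, keeping the multiplicities of the points of~$D$. The real
pair $(L,g_3)$ extends along the path, since sixth roots of~$\CO(D)$ extend
uniquely in a local family. Near its singular points, the family of
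models~\eqref{eq.W} is trivial, as one can normalize $g_3=\pm x^k$. Hence,
the minimal resolutions form a smooth family, and their deformation class is
constant. We refer to this operation as \emph{transport}.

The Teichm\"uller space of real marked curves of a given topological type is
connected, see~\cite{Natanzon}. Thus, the surface can be transported along
any equivariant orientation preserving homeomorphism $(B,D)\to(B',D')$.

The other construction lets the singular fibers change.

\begin{lemma}\label{lem.resolve}
Let $W_u$ be a real holomorphic family of Weierstra{\ss} models. Assume that
it has a real simultaneous minimal resolution near each real singular point
of~$W_0$. Then the minimal resolutions of~$W_u$, for all small real~$u$, are
deformation equivalent.
\end{lemma}

\begin{proof}
The singular points of~$W_0$ are rational double points. By Brieskorn's
theorem~\cite{Brieskorn}, a one-parameter deformation of such a point has a
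simultaneous minimal resolution after a finite base change. Substitute
$u=\pm v^N$ for a suitable~$N$, choose a resolution at one point of each
conjugate pair, and use the conjugate resolution at the other point. The
local resolutions are isomorphisms away from the singular points of the
fibers, so they glue to an elementary deformation.
\end{proof}

\section{The obstruction}\label{S.obstruction}

\subsection{The order of vanishing}
Consider an elementary deformation~$X_u$ of a special surface~$X_0$. If $g_2$
does not vanish identically on the family, we can write
$g_2=u^k\tilde s$, where $k\ge1$ and $s:=\tilde s|_{B_0}$ is a nonzero real
section of~$L^4$.

\begin{lemma}\label{lem.local}
One has $\ord_ps\ge3$.
\end{lemma}

\begin{proof}
Assume that $a:=\ord_ps\le2$. Near~$p$, choose a real coordinate~$x$ and a
real frame of~$L$, both depending holomorphically on~$u$. The reduced
component of the type~$\II^*$ fiber is real. It has a real point, namely its
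intersection with the next component, and hence a circle of real points.
It follows that the family has a real local section near~$p$.

The limit of $u^{-k}\psi$ at $u=0$ is $2sg_3'-3g_3s'$. Since $\ord_pg_3=5$
and $10-3a\ne0$, it has a zero of order exactly $a+4$ at~$p$. Choose a small
closed real disk~$V$ about~$p$ in which this limit, $s$, and $g_3|_{B_0}$
have no other zeros, and let $I:=V\cap\R$. Fix a sufficiently small real
$u\ne0$. Then
\begin{itemize}
\item $g_2$ has $a\le2$ zeros in~$V$, and $\psi$ has $a+4\le6$ zeros in~$V$;
\item $\Delta<0$ at both ends of~$I$, and $g_3>0$ at one of them, say~$x_+$;
\item the part~$Y$ of $(X_u)_\R$ lying over~$I$ has $\chi(Y)=-8$.
\end{itemize}
The last assertion holds for $u=0$ by Lemma~\ref{lem.fibers}(1), and it
persists by Ehresmann's theorem.

We estimate $\chi(Y)$ fiber by fiber. The fibers of type~$\rI_m$ over~$I$ lie
over the set $G:=\{x\in I\mid g_2(x)>0\}$. On this set, consider the function
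$h:=\sqrt{27}\,g_3/g_2^{3/2}$. It satisfies
\[
\Delta=g_2^3(1-h^2),\qquad h'=\frac{\sqrt{27}\,\psi}{2g_2^{5/2}}.
\]
Let $K$ be a component of~$G$ and $z_K$ the number of zeros of~$\psi$ in~$K$.
By Rolle's theorem, $h+1$ has at most $z_K+1$ zeros in~$K$. By
Lemma~\ref{lem.fibers}(3), the fibers over~$K$ contribute at least $-z_K-1$
to~$\chi(Y)$.

If $x_+\in K$, the contribution is at least $-z_K$. This is clear if $h+1$
has no zeros in~$K$. Otherwise, since $h(x_+)>1$, the function $h-1$ has a
zero of odd order in~$K$, and the corresponding fiber contributes~$+1$.

As $g_2$ has at most two zeros, $G$ has at most two components; if there are
two, each contains an end of~$I$. Hence, at most one component misses~$x_+$.
The remaining singular fibers are additive and lie outside~$G$. By
Lemma~\ref{lem.fibers}(2), each contributes at least $-\ord\psi$. Summing up,
we obtain $\chi(Y)\ge-(a+4)-1\ge-7$, a contradiction.
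\end{proof}

\subsection{The maximum principle}

\begin{lemma}\label{lem.global}
For a locked surface, $L^4$ has no nonzero real section~$s$ with
$\ord_ps\ge3$.
\end{lemma}

\begin{proof}
Otherwise, $\dv s=3p+r$ for some real point~$r$. The number of zeros on each
oval being even, $r\in O_0$. Let $A$ be one of the arcs~$A_\pm$ whose closure
contains~$r$, and let $\eta$ be the sheet real over~$A$.

The function $\varphi:=s/\eta^2$ is holomorphic and has no zeros on
$B^+\smallsetminus\{p,q,r\}$. It is not constant, since
$\varphi^3=s^3/g_3^2$ has order $-1$ or~$2$ at~$p$. As $\varphi^3$ is real on
the boundary, $\arg\varphi$ is constant on each oval~$O_i$, $i\ge1$, and on
each arc of $O_0\smallsetminus\{p,q,r\}$. These ovals generate $H_1(B^+)$;
hence, $\theta:=\arg\varphi$ is a single-valued harmonic function.

At $p$, $q$, and~$r$, the function~$\varphi$ behaves as a power of a real
local coordinate, with the exponents $-\frac13$, $-\frac23$, and~$1$,
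respectively. (If $r$ coincides with $p$ or~$q$, the exponents add up.) Thus,
$\theta$ is bounded, and its jumps along the boundary circle~$O_0$ are
\[
\tfrac13\pi\ \text{at $p$},\qquad
\tfrac23\pi\ \text{at $q$},\qquad
-\pi\ \text{at $r$}.
\]
Since $\varphi$ is real on~$A$, there is $\alpha\in\pi\Z$ such that the
values of~$\theta$ on~$A$ belong to $\{\alpha-\pi,\alpha\}$, and its value on
the other arc is $\alpha-\frac13\pi$ or $\alpha-\frac23\pi$.

By the maximum principle for bounded harmonic functions, the supremum and the
infimum of~$\theta$ are among its finitely many boundary values. Neither is
attained on an oval~$O_i$, $i\ge1$. Indeed, by Hopf's lemma, the normal
derivative of~$\theta$ would then be nonzero everywhere on~$O_i$, so that
$\log|\varphi|$ would be strictly monotone along this circle. It follows that
\[
\alpha-\pi<\theta|_{O_i}<\alpha,\qquad i=1,\ldots,g.
\]
Hence, $\varphi$ is not real on any of these ovals, and neither is~$\eta$.
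The label corresponding to~$A$ does not occur, which is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{th.main}: the invariance}\label{proof.main}
Consider an elementary deformation with a locked real member. After a real
change of the parameter, this member is~$X_0$. By Lemmas~\ref{lem.local}
and~\ref{lem.global}, the coefficient~$g_2$ vanishes on the whole family.

For a real value of~$u$, let $\beta_1,\ldots,\beta_N$ be the orders of the
distinct zeros of~$g_3$ on~$B_u$. Their sum is~$6$, and $N\ge2$ since
$\beta_i\le5$. All singular fibers are additive, with $\delta=2\beta_i$.
Lemma~\ref{lem.fibers}(1) gives
\[
-8=\chi\bigl((X_u)_\R\bigr)\ge\sum_{i=1}^N(2-2\beta_i)=2N-12.
\]
(A non-real fiber contributes $0\ge2-2\beta_i$.) Thus, $N=2$ for all
real~$u$. The zeros neither split nor merge, and their orders remain $5$
and~$1$. The base remains an $M$-curve, so all surfaces $X_u$, $u\in\R$, are
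special. The sheets vary continuously; hence, the labels are constant. \qed

\begin{remark}
If $g\le4$, then $L^4$ has nonzero real sections by the Riemann--Roch theorem,
and the singular Weierstra{\ss} model of a locked surface does have
non-isotrivial real perturbations. Theorem~\ref{th.main} shows that none of
them lifts to a real deformation of the resolution.
\end{remark}

\section{The constructions}\label{S.constructions}

\subsection{Proof of Theorem~\ref{th.main}: the existence}\label{s.colors}
Given a special surface, choose the half~$B^+$ so that $A_+$ runs from~$p$
to~$q$ in the boundary orientation. Let $\zeta$ be a sixth root of~$g_3$ that
is real on~$A_+$, continued over $B^+\smallsetminus\{p,q\}$. Since $\zeta^2$
is a sheet, $\zeta$ is a section of~$L$ defined up to sign. Let $w_i=\pm1$ be
its monodromy along~$O_i$. As $\zeta^6$ is real, the real subbundle of~$L$
over~$O_i$ has the form
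\begin{equation}
e^{-\pi ik/6}\,\zeta\cdot\R,\qquad k=k_i\in\Z/6.
\label{eq.boundary}
\end{equation}
The same formula holds over~$A_+$ with $k=0$ and over~$A_-$ with $k=-1$. We
call $(k_i,w_i)$ the \emph{color} of~$O_i$. The label of~$O_i$ is $+$, $-$,
or~$0$ if $k_i\equiv0$, $-1$, or $1\bmod3$, respectively. Thus, there are
twelve colors, four for each label.

\begin{lemma}\label{lem.colors}
Fix an $M$-curve~$B$, a half~$B^+$, and two distinct points $p,q\in O_0$.
Each assignment of colors to $O_1,\ldots,O_g$ is realized by a unique, up to
isomorphism, real pair $(L,g_3)$ with $\dv g_3=5p+q$ and $g_3>0$ on the arc
from~$p$ to~$q$.
\end{lemma}

\begin{proof}
Take the flat line bundle on $B^+\smallsetminus\{p,q\}$ with the
monodromies~$w_i$ and a flat generator~$\pm\zeta$. Extend it to~$p$ and~$q$
by declaring $x^{-5/6}\zeta$ and $x^{-1/6}\zeta$, respectively, to be local
frames. Here, $x$ is a real local coordinate positive on~$A_+$, and its
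powers are taken positive on~$A_+$. These frames span the
lines~\eqref{eq.boundary} on both adjacent arcs. Hence, \eqref{eq.boundary}
defines a real analytic real line subbundle over the whole boundary.

Glue the bundle along this subbundle to its conjugate over the other half.
The result is a real line bundle~$L$ on~$B$. By Schwarz reflection,
$\zeta^6$ extends to a real section~$g_3$ of~$L^6$ with the divisor $5p+q$;
in particular, $\deg L=1$. For any other pair with the same colors, the
map $\zeta\mapsto\zeta'$ is an isomorphism over~$B^+$ that respects the real
subbundles, and it extends to~$B$ by reflection.
\end{proof}

For $g\ge2$, choose $k_1=0$ and $k_2=-1$. The minimal resolution of
$z^2=4y^3-g_3$ is a locked Jacobian surface. This completes the proof of
Theorem~\ref{th.main}. \qed

\subsection{A local model}

\begin{lemma}\label{lem.model}
The family $z^2=4y^3+u^2x^3y-x^5$ has a real simultaneous minimal resolution
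near the origin.
\end{lemma}

\begin{proof}
Consider first the family of double planes
$z^2=4y^3-\epsilon x^3y-x^5$. Blow up three sections in succession, using the
charts
\[
y=xy_1,\qquad x=x_2y_1,\qquad y_1=x_2y_3.
\]
Along each center, the branch curve has multiplicity three in every fiber.
Thus, these are three steps of the canonical resolution for
each~$\epsilon$. The branch divisor becomes, successively,
\[
x(4y_1^3-\epsilon xy_1-x^2),\qquad
x_2y_1(4y_1-\epsilon x_2-x_2^2),\qquad
x_2y_3(4y_3-\epsilon-x_2).
\]
Apart from a trivial family of nodes in the other chart of the last blow-up,
which we resolve, it remains to consider the family
\[
z^2=abd,\qquad \epsilon=4b-a-d,
\]
where $a=x_2$ and $b=y_3$. Blow up the singular line $a=b=z=0$, and then the
two other singular lines, which have become disjoint. This is a real crepant
resolution of the total space.

In the chart $b=ab_1$, $z=az_1$, we have $z_1^2=b_1d$ and
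$\epsilon=a(4b_1-1)-d$; the other chart is similar. It follows that
$\epsilon$ has a single critical point on the resolution, namely $a=z_1=0$,
$b_1=\frac14$. Near this point,
\[
\epsilon=a(4b_1-1)-\tilde z^2,\qquad \tilde z:=z_1/\sqrt{b_1}.
\]
The substitution $\epsilon=-u^2$ gives the ordinary double point
$a(4b_1-1)=(\tilde z-u)(\tilde z+u)$. Blowing up the real plane
$a=\tilde z-u=0$, we obtain a smooth family. Its fibers are crepant, hence
minimal, resolutions of the original ones.
\end{proof}

\subsection{Proof of Theorem~\ref{th.special}}\label{proof.special}
By \S\ref{proof.main}, a locked surface stays special under deformations, so
the unordered collection of its colors is a deformation invariant.
Conversely, any permutation of $O_1,\ldots,O_g$ is induced by an orientation
preserving homeomorphism of~$B^+$ that is the identity on~$O_0$. By transport
and Lemma~\ref{lem.colors}, two special Jacobian surfaces with the same
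collection of colors are deformation equivalent. Hence, the classes in
question are enumerated by the unordered $g$-tuples of colors in which both
labels~$\pm$ occur. By inclusion and exclusion, their number
is~\eqref{eq.count}.

It remains to deform a special Jacobian surface that is not locked. Let $A$
be one of the arcs~$A_\pm$ whose label does not occur. This time, choose the
half~$B^+$ so that $A$ runs from~$q$ to~$p$, and let $\eta$ be the sheet real
over~$A$. For each $i\ge1$, there is a unique
$\theta_i\in\{\frac13\pi,\frac23\pi\}$ such that $e^{i\theta_i}\eta^2$ is
real on~$O_i$.

Take the closed upper half-plane with a coordinate~$\varphi$. Cut it along
the half-line $\{\arg\varphi=\frac13\pi,\ |\varphi|\ge1\}$ and along $g$
disjoint segments in $\{0<|\varphi|<1\}$, the $i$-th segment lying on the ray
$\arg\varphi=\theta_i$. There are two ends at infinity, with the angles
$\frac13\pi$ and $\frac23\pi$. Compactify them by boundary points $p'$
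and~$q'$, respectively. The result is a bordered Riemann surface~$M$, and
$\varphi^3$ extends to a real meromorphic function on its double, with a
simple pole at~$p'$ and a double pole at~$q'$.

There is an orientation preserving homeomorphism $B^+\to M$ taking $p$, $q$,
$A$, and~$O_i$ to $p'$, $q'$, the real axis, and the $i$-th cut. After
transport, we can assume that $B^+=M$. Consider the section
$s:=\varphi\eta^2$ of~$L^4$ over~$B^+$. Its cube $\varphi^3g_3^2$ has
order~$9$ at~$p$ and order~$0$ at~$q$; hence, $s$ extends holomorphically
across these points. It is real on~$A$, hence also on the other arc, and it
is real on each~$O_i$ by the choice of~$\theta_i$. By reflection, $s$ extends
to a real section over~$B$, with $\ord_ps=3$.

The function $x:=g_3^2/s^3$ is a real local coordinate at~$p$, and
$s^5/g_3^3$ is a real local frame of~$L^2$. Changing, if necessary, the sign
of~$s$, we can assume that $s^5/g_3^3=e^2$ for a real frame~$e$ of~$L$. Then
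$s=x^3e^4$ and $g_3=x^5e^6$. Now, keep $B$, $L$, and~$g_3$, and let
$g_2:=-u^2s$. For $u=0$, the only singular point of the Weierstra{\ss} model
lies over~$p$, and near this point the family is that of
Lemma~\ref{lem.model}. By Lemma~\ref{lem.resolve}, we obtain a deformation.
For $u\ne0$ the surface is non-isotrivial, since $s^3/g_3^2$ is not constant.
\qed

\subsection{Proof of Proposition~\ref{prop.irreducible}}\label{proof.irreducible}
We need a supply of real functions of small degree.

\begin{lemma}\label{lem.function}
Each topological type of connected real curves contains a curve with a
nonconstant real meromorphic function~$f$ whose polar divisor is $2b+2c(b)$,
where $b$ is a non-real point.
\end{lemma}

\begin{proof}
The type is determined by the quotient $B/c$, which is obtained from a disk
or a projective plane by adding holes, cross-caps, and handles. These two
initial quotients are realized by~$\PP^1$ with the real structures
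$t\mapsto\pm1/\bar t$ and the function $f=t^2+t^{-2}$. We modify this
branched covering over small disjoint disks in the target.

Over a real disk centered at a point $f_0>2$, choose a pair of conjugate
sheets and replace it with the double covering
$v^2=\epsilon-(f-f_0)^2$, where $\epsilon\ne0$ is small and real. This adds
to the quotient a hole if $\epsilon>0$ and a cross-cap if $\epsilon<0$. Over
a disk in the upper half-plane, join the two sheets lying in $\{|t|<1\}$ by
a pair of branch points, and make the conjugate modification over the
conjugate disk. This adds a handle and preserves the orientability of the
quotient. The poles are not affected.
\end{proof}

An irreducible singular fiber of an isotrivial surface is cuspidal. Hence,
under the hypotheses of the proposition, $g_2=0$ and $D:=\dv g_3$ is reduced.
We deform the surface in three steps.

First, we remove the real points of~$D$. If there are any, shrink an arc
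between two consecutive zeros on which $g_3<0$, and let the two zeros become
non-real. In a suitable coordinate and frame, the collision is given by
$g_3=x^2+4u^3$, and~\eqref{eq.W} takes the form
\[
(z+ix)(z-ix)=4(y-\omega u)(y-u)(y-\bar\omega u).
\]
The standard simultaneous resolution of this family is the closure of the
graph of the map to $\PP^1\times\PP^1$ with the components
\[
(z+ix:y-\omega u),\qquad(z-ix:y-\bar\omega u).
\]
It is real, the real structure interchanging the two factors. By transport
and Lemma~\ref{lem.resolve}, we can thus assume that $D$ has no real points.

Second, let the points of~$D$ collide in triples, so that $D$ becomes~$3E$,
where $E$ is a reduced real divisor of degree~$2n$ without real points. By
Lemma~\ref{lem.resolve}, the deformation class is preserved. In the limit,
$L^2(-E)$ is a real $3$-torsion point of the Jacobian of~$B$, that is, a
$c$-invariant element of $H_1(B;\Z/3)$. Before the collision, we may move one
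point of~$D$ along a loop~$\gamma$ in $B\smallsetminus B_\R$, and the
conjugate point along~$c(\gamma)$. This changes the torsion point by the
class $\gamma+c(\gamma)$. Such classes exhaust the invariant part of
$H_1(B;\Z/3)$: the transfer identifies the latter with $H_1(B/c;\Z/3)$, and
each component of $B\smallsetminus B_\R$ covers the interior of~$B/c$ with
degree one or two. Hence, we can assume that $L^2\cong\CO(E)$. Then
$g_3=\sigma^3$ for a real section~$\sigma$ of~$L^2$ with $\dv\sigma=E$.

Finally, transport the surface to a curve given by
Lemma~\ref{lem.function}, so that $b\in E$. The relation
$L^2\cong\CO(E)$ is preserved by continuity. Let
\[
g_2:=uf\sigma^2,\qquad g_3:=\sigma^3.
\]
Both sections are holomorphic and real. For $u=0$, all singular points of the
Weierstra{\ss} model are non-real, and Lemma~\ref{lem.resolve} applies. For
$u\ne0$, the ratio $g_2^3/g_3^2=u^3f^3$ is not constant, and the surface is
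non-isotrivial. \qed

\end{document}
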